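\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}

\title{A canonical Fano fourfold fibered in conics has degree $\leq 3528$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a canonical weak Fano $4$-fold fibered in conics has degree at most $3528$, with equality exactly when its anti-canonical model is $\bP(1,1,12,28,42)$. The Gorenstein index and the Picard number are arbitrary. In every dimension $n$, the largest degree of such a variety is $2^n$ times the largest degree of a $\frac12$-lc Fano variety of dimension $n-1$.
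\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are defined over $\bC$.

By a {\it Fano} (resp., {\it weak Fano}) variety we mean a normal projective variety $X$ on which $-K_X$ is ample (resp., nef and big). Its {\it degree} is $(-K_X)^{\dim X}$.

Birkar \cite{Bir21} showed that the degree of a canonical weak Fano variety is bounded in terms of its dimension, and one would like to know the best bound. In dimension $3$ it is $72$. This is due to Prokhorov \cite{Prok05} in the Gorenstein case, to Jiang, Liu, and Liu \cite{JLL25} in the $\bQ$-factorial case of Picard number $1$, and to Jiang, Zhang, and Zou \cite{JZZ25} in general.

In dimension $4$ the natural candidate is $3528$, the degree of $\bP(1,1,12,28,42)$. This bound was proved for toric $4$-folds by Balletti, Kasprzyk, and Nill \cite{BKN22}, and recently for $\bQ$-factorial Gorenstein $4$-folds of Picard number $1$ by Bie and Yu \cite{BY26}. For arbitrary canonical Fano $4$-folds, Birkar \cite{Bir23} gave an explicit but very large bound. For $\epsilon$-lc Fano $n$-folds, Bie, Du, and Yu \cite{BDY26} found the optimal order of growth in $1/\epsilon$, without optimizing the constant.

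We say that a canonical weak Fano variety $X$ is {\it fibered in conics} if there is a dominant rational map $X\dashrightarrow T$ whose general fiber is an irreducible rational curve $C$ with $(-K_X\cdot C)=2$. This holds whenever some minimal model program on a $\bQ$-factorial terminalization of $X$ ends with a conic bundle. The two Fano $3$-folds of degree $72$ are fibered in conics, and so is $\bP(1,1,12,28,42)$: in each case, forget the last coordinate.

Our main result is the optimal bound for $4$-folds of this kind. There is no assumption on the Gorenstein index, the Picard number, or $\bQ$-factoriality.

\begin{thm}\label{mainthm}
Let $X$ be a canonical weak Fano $4$-fold which is fibered in conics. Then:
\begin{enumerate}
\item $(-K_X)^4\leq 3528$;
\item equality holds if and only if the anti-canonical model of $X$ is isomorphic to $\bP(1,1,12,28,42)$.
\end{enumerate}
\end{thm}

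Behind it is an exact formula which holds in all dimensions.

\begin{thm}\label{thm formula}
For $n\geq 2$, the largest degree of a canonical weak Fano $n$-fold fibered in conics is $2^n$ times the largest degree of a $\frac12$-lc Fano variety of dimension $n-1$.
\end{thm}

The main tool is the following comparison between a conic bundle and its base.

\begin{thm}\label{thm conic}
Let $Y\to S$ be a surjective morphism between varieties of Fano type with general fiber $\bP^1$, where $n=\dim Y\geq 2$. Let $\epsilon\in(0,1]$ be rational. Assume that every prime divisor on $Y$ dominating $S$ has coefficient at most $1-\epsilon$ in the asymptotic fixed part of $-K_Y$. Then
\[
\Vol(Y,-K_Y)\leq \frac{(1+\epsilon)^n}{\epsilon^{n-1}}\,\Vol(S,-K_S).
\]
\end{thm}

\begin{remark}
We do not prove the bound $3528$ for all canonical weak Fano $4$-folds. By Theorem~\ref{mainthm}, on a counterexample every minimal model program would have to end with a Mori fiber space whose fibers have dimension at least $2$. Our method does not treat this case.
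\end{remark}

Here is an outline of the proofs. A section of $-mK_Y$ restricts to a binary form of degree $2m$ on the generic fiber of $Y\to S$, and the classical invariants of this form are pluri-anti-canonical sections on $S$. Hilbert's criterion for semistability then shows that the Okounkov body of $-K_Y$ is thin outside the part lying over the Okounkov body of $-K_S$. Convexity turns this into Theorem~\ref{thm conic}. The same invariants show that the anti-canonical model of $S$ is $\frac12$-lc if that of $Y$ is canonical. This is a version of the theorem of Han, Jiang, and Luo \cite{HJL22}.

For Theorem~\ref{mainthm} we then need the sharp bound $\frac{441}{2}$ for $\frac12$-lc Fano $3$-folds. We use the fibrations of \cite{JZ23, JZZ25} and the connectedness argument of \cite{Jiang21} to reduce it to a statement on surfaces. That statement follows from Minkowski's theorem, used as in the work of Hensley, Averkov, and Ambro on lattice simplices and toric varieties \cite{Hen83, Ave12, Amb16}. In the equality case the Okounkov body is a simplex, and we read off the section ring from its interior lattice points.

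Section~\ref{sec 2} contains preliminaries. Conic bundles are studied in Section~\ref{sec 3}, where Theorem~\ref{thm conic} is proved. Section~\ref{sec 4} deals with $\frac12$-lc Fano $3$-folds. Theorems~\ref{mainthm} and~\ref{thm formula} are proved in Section~\ref{sec 5}.

\section{Preliminaries}\label{sec 2}
Our terminology follows \cite{KM}. A {\it sub-pair} is a pair whose boundary may have negative coefficients. We write $A(E,X,B)$ for the {\it log} discrepancy of a prime divisor $E$ over $X$. The sub-pair $(X,B)$ is {\it $\epsilon$-lc} if $A(E,X,B)\geq\epsilon$ for all $E$.

\subsection{Anti-canonical rings}\label{subsec ring}
For a normal projective variety $Y$, put $R_m(Y)=H^0(Y,-mK_Y)$, and define $\Vol(Y,-K_Y)$ by the growth of these spaces. An element $s\in R_m(Y)$ is a rational section of $-mK$ on every birational model of $Y$. So it has an order $\ord_E(s)$ along every prime divisor $E$ over $Y$, computed on a model containing $E$. For $s\ne0$,
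\[
A\Big(E,Y,\frac1m\operatorname{div}(s)\Big)=1-\frac{\ord_E(s)}{m}.
\]
Let $a_Y(E)$ be the supremum of these numbers over all $m>0$ and all $s\neq 0$. If $E$ lies on $Y$, then $1-a_Y(E)$ is its coefficient in the asymptotic fixed part of $-K_Y$.

The variety $Y$ is {\it of Fano type} if there is a klt pair $(Y,\Theta)$ with $-(K_Y+\Theta)$ ample. In this case we use the following standard facts (see \cite{BCHM}, \cite{HK00}, and \cite[Lemma~2.8]{PS09}).
\begin{enumerate}
\item A small $\bQ$-factorialization of $Y$ is a Mori dream space. The {\it anti-canonical model} $Y^{\ac}=\Proj\bigoplus_m R_m(Y)$ is a klt Fano variety of degree $\Vol(Y,-K_Y)$, and $a_Y(E)=A(E,Y^{\ac},0)$.
\item A $\bQ$-factorial terminalization of $Y$ is of Fano type and has the same anti-canonical ring.
\item The image of $Y$ under a contraction or a birational contraction is of Fano type. For a birational contraction $Y\dashrightarrow Y'$ we have $R_m(Y)\subset R_m(Y')$. Hence $a_{Y'}\geq a_Y$ and $\Vol(Y',-K_{Y'})\geq \Vol(Y,-K_Y)$.
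\end{enumerate}

\subsection{Okounkov bodies}\label{subsec Okounkov}
Let $W=W_0\supset W_1\supset\dots\supset W_n$ be a flag of subvarieties which are smooth at the point $W_n$. It defines a valuation $\nu$ with values in $\bZ^n$, and an Okounkov body $\Delta(L)\subset\bR^n_{\geq0}$ for each big divisor $L$. By \cite[Theorem~A]{LM09}, the Euclidean volume of $\Delta(L)$ is $\Vol(L)/n!$. We also apply this to $-K_Y$ for $Y$ of Fano type. Our flags end at general points, so the body can be computed on $Y^{\ac}$.

Every rational interior point of $\Delta(L)$ is equal to $\nu(D)$ for some effective $D\sim_\bQ L$. Indeed, it is a rational convex combination of such values. If $W$ is smooth and $W_1$ is not contained in the augmented base locus of $L$, then by \cite[\S\,4]{LM09} the slice of $\Delta(L)$ with first coordinate $t$ has volume $\Vol_{W|W_1}(L-tW_1)/(n-1)!$, as long as $L-tW_1$ is big.

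We write $\Sigma(a_1,\dots,a_n)$ for the simplex $\{u\in\bR^n_{\geq0}\mid \sum u_i/a_i\leq1\}$.

The next lemma is a routine consequence of Nadel vanishing. It is needed only for the equality case.

\begin{lem}\label{lem adjoint}
Assume that all $W_i$ are smooth and projective. Let $N$ be a Cartier divisor and $D$ an effective $\bQ$-divisor on $W$ such that $N-D$ is ample. If $\nu(D)=u+(1,\dots,1)$ with $u\in\bZ^n_{\geq0}$, then $K_W+N$ has a section $s$ with $\nu(s)=u$.
\end{lem}
\begin{proof}
We show by induction on $n$ that, for any $c<1$, such a section exists in the multiplier ideal $\cJ(cD)$. The case $n=0$ is trivial. Write $D=(u_1+1)W_1+D'$ and $N'=N-(u_1+1)W_1$. We may increase $c$, and so assume that $N'-cD'$ is ample.

By induction, $K_{W_1}+N'|_{W_1}$ has a section in $\cJ(W_1,cD'|_{W_1})$ with value $(u_2,\dots,u_n)$. By the adjoint ideal sequence and Nadel vanishing (\cite[Theorem~9.4.8 and the proof of Theorem~9.5.1]{Laz}), it extends to a section of $K_W+W_1+N'$ lying in the adjoint ideal of $cD'$ along $W_1$. This ideal is contained in $\cJ(c'W_1+cD')$ for all $c'<1$. Multiplying by the equation of $u_1W_1$ gives the required section.
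\end{proof}

\subsection{Binary forms}\label{subsec forms}
Put $U_m=H^0(\bP^1,-mK_{\bP^1})$ for $m\geq1$. In an affine coordinate $x$, its elements are the tensors $\sum_{i=0}^{2m}c_ix^i(\partial/\partial x)^m$. By an {\it invariant} we mean a $\operatorname{PGL}_2$-invariant homogeneous polynomial of positive degree on $U_m$. A form is {\it semistable} if some invariant does not vanish on it. By Hilbert's criterion \cite[Chapter~4, \S\,1]{MFK}, this happens exactly when the form is non-zero and has no zero of multiplicity greater than $m$.

For a non-zero subspace $V\subset U_m$, let $b(V)$ be the largest multiplicity of a base point of $V$, with $b(V)=0$ if there is none. By Bertini's theorem, $V$ contains a semistable form if $b(V)\leq m$.

\section{Anti-canonical sections of conic bundles}\label{sec 3}
In this section $Y\to S$ is a surjective morphism between varieties of Fano type with general fiber $\bP^1$, and $n=\dim Y\geq2$.

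\subsection{Invariants of anti-canonical sections}
Let $K=\bC(S)$, and fix a non-zero rational section $\eta$ of $-K_S$. Each $s\in R_m(Y)$ can be written as $f\otimes\eta^m$, where $f$ is a section of $-mK_{Y_K}$ on the generic fiber $Y_K$. Let $I$ be an invariant of degree $k$. After identifying $Y_{\overline K}$ with $\bP^1_{\overline K}$, we can evaluate $I$ on $f$. The value does not depend on the identification, so it lies in $K$. Thus
\[
I(s):=I(f)\,\eta^{km}
\]
is a rational section of $-kmK_S$, independent of $\eta$.

\begin{lem}\label{lem regular}
We have $I(s)\in R_{km}(S)$.
\end{lem}
\begin{proof}
Let $P$ be a prime divisor on $S$, and choose $\eta$ to be a generator at $P$. Let $\OO$ be the strict henselization of $\OO_{S,P}$. The canonical divisor of the minimal resolution of the normal surface $Y_\OO$ is relatively nef. By the negativity lemma, $s$ stays regular on this resolution. Contracting $(-1)$-curves in the closed fiber, we arrive at $\bP^1_\OO$, and $s$ is still regular. Hence $f\in U_m\otimes\OO$ in a suitable coordinate, and $I(f)\in\OO$.
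\end{proof}

The following is the form of the theorem of Han, Jiang, and Luo \cite{HJL22} that we need. We give a direct proof. Related computations with the roots of a polynomial over a valuation ring appear in \cite[\S\,3]{BDY26}.

\begin{prop}\label{prop half}
If $Y^{\ac}$ is canonical, then $S^{\ac}$ is $\frac12$-lc.
\end{prop}
\begin{proof}
Take $m$ sufficiently divisible and $s\in R_m(Y)$ general, with divisor $H$ on $Y^{\ac}$. The pair $(Y^{\ac},\frac1mH)$ is canonical, and $H$ is a prime divisor dominating $S$. So $\ord_E(s)\leq0$ for every prime divisor $E$ over $Y$ which does not dominate $S$.

Let $P$ be a prime divisor on a normal birational model of $S$. Choose $\eta$ to be a generator at $P$. Let $\OO$ be the strict henselization of the local ring at $P$, with uniformizer $t$. The conic $Y_K$ splits over the fraction field of $\OO$. For a coordinate $x$ defined over this field, write $f=\sum c_ix^i(\partial/\partial x)^m$. The closed fiber of the corresponding model $\bP^1_\OO$ defines a prime divisor $E$ over $Y$ which does not dominate $S$, and
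\[
\min_i\ord(c_i)=\ord_E(s)\leq0.
\]
Choose $x$ so that this integer is as large as possible. In the coordinate $x_\rho=t^{-\rho}x$, where $\rho\in\bQ$, the least order of a coefficient of $f$ is
\[
\mu(\rho)=\min_i\big(\ord(c_i)+(i-m)\rho\big).
\]
The function $\mu$ is concave and piecewise linear, with slopes in $[-m,m]$, and $\mu(1)\leq\mu(0)\leq0$. Let $\bar f_\rho$ be the reduction of $t^{-\mu(\rho)}f$ in the coordinate $x_\rho$.

We claim that $\bar f_\rho$ is semistable for some $\rho$ with $\mu(\rho)\leq m/2$. This is clear if $\bar f_0$ is semistable. Otherwise, after a change of coordinate over $\OO$, the form $\bar f_0$ has a zero of multiplicity greater than $m$ at $x=0$. Then $\mu$ is increasing just to the right of $0$. So it attains its maximum at a rational number $\rho\in(0,1)$, and
\[
\mu(\rho)\leq m\min\{\rho,1-\rho\}\leq m/2.
\]
Since $\rho$ is a maximum, $\bar f_\rho$ has multiplicity at most $m$ at $0$ and at $\infty$. The exponents occurring in $\bar f_\rho$ are congruent modulo the denominator of $\rho$, which is at least $2$. So the remaining zeros come in orbits of size at least $2$, and also have multiplicity at most $m$. The claim follows.

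Choose an invariant $I$ of degree $k$ with $I(\bar f_\rho)\neq0$. Then $\ord_P(I(s))=k\mu(\rho)\leq km/2$. By Lemma~\ref{lem regular}, $a_S(P)\geq\frac12$.
\end{proof}

\subsection{Comparison of Okounkov bodies}
Let $z\in S$ be a general point, and take any flag on $S$ ending at $z$. Let $\nu$ be its valuation and $\Delta_S=\Delta(-K_S)$. Since $z$ is general, $0\in\Delta_S$. The inverse image of the flag, followed by a very general point $y$ of the fiber over $z$, gives a flag on $Y$. Let $\Delta_Y=\Delta(-K_Y)$. The next proposition contains Theorem~\ref{thm conic}.

\begin{prop}\label{prop conic}
Let $\epsilon\in(0,1]$ be rational, and assume that $a_Y(E)\geq\epsilon$ for all prime divisors $E$ on $Y$ dominating $S$. Then
\[
\Vol(Y,-K_Y)\leq \frac{(1+\epsilon)^n}{\epsilon^{n-1}}\Vol(S,-K_S).
\]
If $n\geq3$, $\epsilon=1$, and equality holds, then $\Delta_Y$ is the convex hull of $2\Delta_S\times\{0\}$ and $(0,\dots,0,2)$.
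\end{prop}
\begin{proof}
Trivialize $Y\to S$ over the completed local ring at $z$, and take parameters $t_1,\dots,t_{n-1}$ defining the flag. A non-zero $s\in R_m(Y)$ has an expansion $\sum_u f_ut^u$ with $f_u\in U_m$. Let $\nu(s)$ be the lexicographically least $u$ with $f_u\neq0$, and put $\ini(s)=f_{\nu(s)}$. The spaces
\[
V_{m,u}=\{\ini(s)\mid s\in R_m(Y),\ \nu(s)=u\}\cup\{0\}\subset U_m
\]
satisfy $V_{m,u}\cdot V_{m',u'}\subset V_{m+m',u+u'}$. The flag on $Y$ gives the valuation $s\mapsto(\nu(s),\ord_y\ini(s))$. So $\Delta_Y\subset\bR^{n-1}\times[0,2]$.

Let $\Delta'$ be the projection of $\Delta_Y$ to $\bR^{n-1}$, and let $\ell(u)$ be the length of the fiber over $u$. The function $\ell$ is concave on $\Delta'$ and zero outside it, and $0\in\Delta'$.

\medskip
{\bf Step 1}. We show that for every $u\in\Delta'$,
\begin{equation}\label{eq thin}
u\in\Big(1+\frac{\max\{0,1-\ell(u)\}}{\epsilon}\Big)\Delta_S.
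\end{equation}

If an invariant $I$ of degree $k$ does not vanish on $\ini(s)$, then $\nu(I(s))=k\nu(s)$. So Lemma~\ref{lem regular} and \S\,\ref{subsec forms} give, for $V_{m,u}\neq0$,
\begin{equation}\label{eq semistable}
b(V_{m,u})\leq m\quad\Longrightarrow\quad u/m\in\Delta_S.
\end{equation}
Moreover, $b(V_{m',0})\leq(1-\epsilon)m'$ for sufficiently divisible $m'$. Indeed, a general fiber meets the fixed part of $|-m'K_Y|$ transversally and misses the base locus of the movable part.

By concavity and continuity, it is enough to prove \eqref{eq thin} for rational points $u$ in the interior of $\Delta'$. Take a rational number $\mu>\max\{1,2-\ell(u)\}$. There are two rational interior points of $\Delta_Y$ over $u$ at distance greater than $2-\mu$. So for sufficiently divisible $m$, the space $V_{m,mu}$ contains two forms whose orders at $y$ differ by more than $(2-\mu)m$. The fixed part of the pencil they span has degree less than $\mu m$. Hence $b(V_{m,mu})\leq\mu m$. Putting $m'=m(\mu-1)/\epsilon$, we get
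\[
b(V_{m+m',mu})\leq\mu m+(1-\epsilon)m'=m+m'.
\]
By \eqref{eq semistable}, $u\in(1+(\mu-1)/\epsilon)\Delta_S$. Letting $\mu$ decrease to $\max\{1,2-\ell(u)\}$ gives \eqref{eq thin}.

\medskip
{\bf Step 2}. We integrate along rays.

Consider a ray from $0$ which meets $\Delta_S$ in a segment $[0,p]$ with $p\neq0$. By \eqref{eq thin}, such rays cover $\Delta'$. For $\lambda\geq0$ put
\[
g(\lambda)=\ell(\lambda p),\qquad g_0(\lambda)=\max\{0,1+\epsilon-\epsilon\lambda\}.
\]
By \eqref{eq thin}, $g(\lambda)\leq g_0(\lambda)$ for $\lambda>1$. For $0<x<1$ we also have
\[
g(1-x)+g(1+x)\leq2=g_0(1-x)+g_0(1+x).
\]
If $g(1+x)=0$, this holds because $g\leq2$. Otherwise $g$ is concave on $[0,1+x]$, so $g(1)\leq1$ by continuity, and the left side is at most $2g(1)$. Therefore
\begin{align*}
&\int_0^\infty(g-g_0)(\lambda)\,\lambda^{n-2}\,\mathrm{d}\lambda\\
&\qquad\leq\int_0^1(g_0-g)(1+x)\cdot\big((1-x)^{n-2}-(1+x)^{n-2}\big)\,\mathrm{d}x\leq0.
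\end{align*}
Now
\[
\int_0^\infty g_0(\lambda)\lambda^{n-2}\,\mathrm{d}\lambda=\frac{(1+\epsilon)^n}{n\,\epsilon^{n-1}}\int_0^1\lambda^{n-2}\,\mathrm{d}\lambda .
\]
In polar coordinates this shows that the volume of $\Delta_Y$ is at most $\frac{(1+\epsilon)^n}{n\epsilon^{n-1}}$ times the volume of $\Delta_S$, which is the asserted inequality.

Suppose that $n\geq3$, $\epsilon=1$, and equality holds. Then $g=g_0$ almost everywhere on almost every ray. Since $\Delta_Y$ is compact, $\Delta'=2\Delta_S$ and $(0,\dots,0,2)\in\Delta_Y$. The very general point $y$ is not a base point of any non-zero $V_{m,u}$, so $\Delta'\times\{0\}\subset\Delta_Y$. Thus $\Delta_Y$ contains the stated convex hull, and the two have the same volume.
\end{proof}

\section{Fano $3$-folds with $\frac12$-lc singularities}\label{sec 4}
This section is devoted to the following result.

\begin{prop}\label{prop 3fold}
Let $S$ be a $\frac12$-lc Fano $3$-fold. Then $(-K_S)^3\leq\frac{441}{2}$. If equality holds, then for a Zariski dense set of points $z\in S$ there is a flag ending at $z$ with $\Delta(-K_S)=\Sigma(42,\frac72,\frac32)$.
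\end{prop}

The essential case is a fibration over $\bP^1$. The lemma below will be applied to its general fiber.

\begin{lem}\label{lem surface}
Let $G\to F$ be a birational morphism of smooth projective surfaces, with $F$ of Fano type. Suppose that $-K_G\sim_\bQ B+M$, where $M$ is nef and big, $(G,B)$ is a $\frac12$-lc sub-pair, and the pushforward of $B$ to $F$ is effective. Suppose also that $(G,\Gamma)$ is an lc sub-pair with $\Gamma\geq B$ and $K_G+\Gamma\sim_\bQ0$. Let $E$ be a component of $\Gamma$ with coefficient $1$, and put
\[
a=A(E,G,B),\qquad J=\frac1a\int_0^\infty\Vol(G,M-xE)\,\mathrm{d}x.
\]
Then:
\begin{enumerate}
\item $M^2\leq9$ and $J\leq\frac{147}{4}$;
\item if $J=\frac{147}4$, then $M-xE$ is big for $0\leq x<21a$, and a general point of $G$ is the end of a flag with $\Delta(M)=\Sigma(\frac72,\frac32)$.
\end{enumerate}
\end{lem}
\begin{proof}
The pushforward of $M$ to $F$ is nef, hence semi-ample. So the asymptotic fixed part of $-K_F$ has coefficients at most $\frac12$. Either $F\simeq\bP^2$, or Proposition~\ref{prop conic} applies to a ruling $F\to\bP^1$ with $\epsilon=\frac12$. In both cases $M^2\leq\Vol(F,-K_F)\leq9$. (This also follows from \cite{Jiang13}.)

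\medskip
{\bf Step 1}. We reduce to a surface of Picard number $1$.

Let $F'\to F$ be the extraction of $E$, or the identity if $E$ lies on $F$. Since $E$ is an lc place of the pushforward of $\Gamma$, the surface $F'$ is of Fano type. Run a $(-E)$-MMP on $F'$. It does not contract $E$, and it ends with a Mori fiber space $F_0$ on which $E$ is relatively ample. Let $\pi:G\to F_0$ be the induced morphism. The pair $(F_0,\pi_*\Gamma)$ is crepant to $(G,\Gamma)$, so $(F_0,E)$ is lc. Put
\[
L_0=-(K_{F_0}+(1-a)E).
\]
Since $\pi_*B\geq(1-a)E$ and $M$ is nef, the negativity lemma gives $-\pi^*L_0=K_G+B_0$ with $B_0\leq B$. So the sub-pair $(F_0,(1-a)E)$ is $\frac12$-lc, and $\pi^*L_0-M\sim_\bQ B-B_0\geq0$. In particular,
\begin{equation}\label{eq compare}
\Vol(G,M-xE)\leq\Vol(F_0,L_0-xE).
\end{equation}

Let $T$ be the largest number such that $L_0-TE$ is pseudo-effective. If $T\leq4a$, then $J\leq4M^2\leq36<\frac{147}4$. So we assume from now on that
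\begin{equation}\label{eq q}
q:=T-a>3a.
\end{equation}
If $F_0$ is fibered over a curve with general fiber $C$, then $0\leq((L_0-TE)\cdot C)=2-(1+q)(E\cdot C)$. This gives $q\leq1\leq2a$, contrary to \eqref{eq q}. Hence $\rho(F_0)=1$ and
\[
L_0\equiv TE,\qquad -(K_{F_0}+E)\equiv qE.
\]

\medskip
{\bf Step 2}. We show that $(F_0,E)$ is plt, with at most two singular points on $E$.

By adjunction, $E\simeq\bP^1$ and $qE^2=2-\deg\Diff_E(0)>0$. By \cite[Theorem~4.15]{KM}, a singular point of $F_0$ on $E$ is of one of two kinds. It is either a plt cyclic quotient point of order $r$, where the different has coefficient $1-\frac1r$, or a point of dihedral type, where it has coefficient $1$. So we have to exclude two configurations.

Suppose that there are three cyclic points. Their orders are $(2,2,r)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. Accordingly $qE^2=1/N$ with $N=r$, $6$, $12$, or $30$. In each case $E^2\in\frac1N\bZ$; in the first case this uses that each point of order $2$ contributes exactly $\frac12$ to $E^2$. Hence $q\leq1\leq2a$, a contradiction.

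Suppose that there is a dihedral point. Then there is at most one other singular point on $E$, and it is cyclic. Let $R$ be the reduced inverse image of $E$ on the minimal resolution of $F_0$. It consists of a chain $E_0,\dots,E_l$ containing the strict transform of $E$, together with two $(-2)$-curves $C_1,C_2$ attached to $E_0$. Here $A(E_0,F_0,E)=0$. For a component $D$ of $R$, put
\[
q_D=q\cdot\ord_D(E)-A(D,F_0,E).
\]
The divisor $K+R+\sum q_DD$ has degree $0$ on every component of $R$. So if $D$ has $k$ neighbors $D'$ in $R$, then
\[
(D^2)\,q_D+\sum_{D'}q_{D'}=2-k.
\]
For $D=C_i$ this gives $2q_{C_i}=q_{E_0}-1$. For $D=E_0$ it then gives $q_{E_1}=-(E_0^2+1)q_{E_0}$. Going along the chain, we see that every $q_{E_i}$ lies in $\bZ q_{E_0}$. The equation for $E_l$ shows that $1\in\bZ q_{E_0}$. Thus $q\cdot\ord_{E_0}(E)=q_{E_0}\leq1$. On the other hand,
\[
a\cdot\ord_{E_0}(E)=A(E_0,F_0,(1-a)E)\geq\tfrac12 .
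\]
Again $q\leq2a$, a contradiction.

\medskip
{\bf Step 3}. We translate the $\frac12$-lc condition into a condition on lattice points.

By Step 2, the inverse image of $E$ on the minimal resolution is a chain $E_1,\dots,E_l$. Let $r_1,r_2\geq1$ be the orders of the singular points on the two sides of $E$, where order $1$ means that there is none. Starting from a basis $v_0,v_1$ of $\bZ^2$, define $v_2,\dots,v_{l+1}$ by
\[
v_{i-1}+(E_i^2)\,v_i+v_{i+1}=0\qquad(1\leq i\leq l).
\]
Put $e_1=v_0$ and $e_2=v_{l+1}$, and let $v$ be the vector attached to the strict transform of $E$. The cone $\langle e_i,v\rangle$ is strictly convex of determinant $r_i$.

Add a transversal curve germ at each end of the chain. The non-zero lattice points of the two cones then give integer-valued monomial valuations. Their log discrepancy with respect to $(F_0,(1-a)E)$ is linear on each cone, with values $1,a,1$ at $e_1,v,e_2$.

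Multiply the $i$-th relation above by $\ord_{E_i}(E)$ and sum. This gives $\frac1{r_1}e_1+\frac1{r_2}e_2+(E^2)v=0$, that is,
\[
v=-c_1e_1-c_2e_2,\qquad c_i=\frac1{r_iE^2}.
\]
Adjunction gives $q=c_1+c_2$. Since $r_1=|\det(e_1,v)|=c_2\,|\det(e_1,e_2)|$, we have $E^2\leq1/(c_1c_2)$, with equality if and only if $e_1,e_2$ is a basis of $\bZ^2$. Put $\beta_i=c_i/T$ and $\gamma=a/T$. Then $\beta_1+\beta_2+\gamma=1$, and $\gamma<\frac14$ by \eqref{eq q}. By \eqref{eq compare},
\begin{equation}\label{eq J}
J\leq\frac{T^3E^2}{3a}\leq\frac{1}{3\beta_1\beta_2\gamma}.
\end{equation}

Let $(w_1,w_2)\in\bZ^2_{\geq0}$ be non-zero, and put $k=\max\{w_1/c_1,w_2/c_2\}$. The vector
\[
-w_1e_1-w_2e_2=kv+(kc_1-w_1)e_1+(kc_2-w_2)e_2
\]
lies in one of the two cones and has log discrepancy $kT-w_1-w_2$. Hence
\begin{equation}\label{eq lattice}
\max\Big\{\frac{w_1}{\beta_1},\frac{w_2}{\beta_2}\Big\}\geq w_1+w_2+\frac12.
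\end{equation}

\medskip
{\bf Step 4}. We prove (1).

The linear forms $y_i=w_i-\beta_i(w_1+w_2)$, $i=1,2$, have determinant $\gamma$. If $\beta_1\beta_2>4\gamma$, then Minkowski's theorem gives a non-zero $w\in\bZ^2$ with $|y_i|<\beta_i/2$ for $i=1,2$. After a change of sign, $w_1+w_2\geq0$. Then $w_i>-1$, so $w\in\bZ^2_{\geq0}$, and $w$ violates \eqref{eq lattice}. Therefore $\beta_1\beta_2\leq4\gamma$.

Applying \eqref{eq lattice} to $(1,0)$ and $(0,1)$ gives $\beta_i\leq\frac23$. Expanding $(\frac23-\beta_1)(\frac23-\beta_2)\geq0$, we find
\[
\tfrac23\big(\tfrac13-\gamma\big)\leq\beta_1\beta_2\leq4\gamma .
\]
So $\frac1{21}\leq\gamma<\frac14$, and on this interval
\[
\beta_1\beta_2\gamma\geq\tfrac23\gamma\big(\tfrac13-\gamma\big)\geq\tfrac4{441}.
\]
By \eqref{eq J}, $J\leq\frac{147}4$.

\medskip
{\bf Step 5}. We prove (2).

If $J=\frac{147}{4}$, then $\gamma=\frac1{21}$, the vectors $e_1,e_2$ form a basis, and up to symmetry $(\beta_1,\beta_2)=(\frac23,\frac27)$. Also \eqref{eq compare} is an equality for all $x\geq0$. So $M-xE$ is big for $0\leq x<T=21a$, and $M^2=L_0^2=\frac{21}4$. The Hodge index theorem gives $M\sim_\bQ\pi^*L_0$.

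Take a regular subdivision of our cones which contains the ray through $-e_1$, and perform the corresponding blow-ups. Let $\phi$ be the integral linear form with $\phi(e_1)=0$ and $\phi(e_2)=-1$. Put $C=\sum\phi(u)E_u$, where $u$ runs over the primitive generators of the rays with $\phi(u)>0$, and $E_u$ is the curve attached to $u$. Then $C$ has degree $0$ on each of its components, and $(K\cdot C)=-2$. As the surface is rational, $C$ is a fiber of a ruling.

The pushforward of $C$ to $F_0$ is $\phi(v)E=c_2E$. So $(L_0\cdot C)=Tc_2E^2=\frac32$. By the negativity lemma, the pullback of $L_0\sim_\bQ\frac72c_2E$ is $\bQ$-linearly equivalent to $\frac72C$ plus an effective divisor. For the flag given by a general fiber of the ruling and a general point on it, $\Delta(M)$ therefore contains $\Sigma(\frac72,\frac32)$. The two bodies have the same area, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop 3fold}]
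Run the minimal model program on a $\bQ$-factorial terminalization of $S$, and let $Z$ be the resulting terminal Mori fiber space. By \S\,\ref{subsec ring}, $Z$ is of Fano type, $a_Z\geq\frac12$, and $R_m(S)\subset R_m(Z)$. If the two anti-canonical volumes agree, then so do the Okounkov bodies. So it is enough to prove both assertions for $-K_Z$.

If the base of $Z$ is a surface, then it is rational, and it has Du Val singularities by \cite[Theorem~1.2.7]{MP}. As in \cite[Proposition~4.1]{JZ23}, we run the minimal model program on this surface. This leaves three cases.

If $Z$ is a terminal Fano $3$-fold, then $(-K_Z)^3\leq72$ by \cite[Theorem~1.1]{JZZ25}.

If $Z$ maps onto a del Pezzo surface with Du Val singularities, with general fiber $\bP^1$, then Proposition~\ref{prop conic} with $\epsilon=\frac12$ gives $\Vol(Z,-K_Z)\leq\frac{27}2\cdot9<\frac{441}2$.

In the remaining case there is a contraction $Z\to\bP^1$. Its general fiber $F$ is a smooth surface of Fano type. Let $W$ be a common log resolution of $Z$ and $Z^{\ac}$, and let $L$ be the pullback of $-K_{Z^{\ac}}$. Then
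\[
-K_W=B_W+L,\qquad B_W=\sum_D(1-a_Z(D))D.
\]
The sub-pair $(W,B_W)$ is $\frac12$-lc, and the pushforward of $B_W$ to $Z$ is effective. Let $G$ be a general fiber of $W\to\bP^1$, and put $B=B_W|_G$ and $M=L|_G$. The first paragraph of the proof of Lemma~\ref{lem surface} gives $M^2\leq9$. If $\tau$ is the largest number such that $L-\tau G$ is pseudo-effective, then by \S\,\ref{subsec Okounkov},
\begin{equation}\label{eq integral}
\Vol(Z,-K_Z)=3\int_0^\tau\Vol_{W|G}(L-tG)\,\mathrm{d}t.
\end{equation}
If $\tau\leq2$, this is at most $54$. So assume that $\tau>2$.

The section ring of $L-2G$ is that of $-K_Z-2F$, so it is finitely generated. After blowing up $W$, we can write $L-2G\sim_\bQ H+N$, where $H$ is semi-ample, $N$ is the asymptotic fixed part, and $\operatorname{Supp}B_W\cup\operatorname{Supp}N$ has simple normal crossings. We take $H$ and $L$ to be general effective members of their $\bQ$-linear systems.

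\begin{claim}
The sub-pair $(G,B+N|_G)$ is not klt.
\end{claim}
\begin{proof}
Suppose that it is. Then $(W,B_W+N+H)$ is klt over the generic point of $\bP^1$. Mix $N+H$ with a small multiple of an effective divisor in the class $L-t'G$, where $2<t'<\tau$, and push forward to $Z$. We obtain a pair $(Z,D)$ which is klt over the generic point of $\bP^1$, with $-(K_Z+D)\sim_\bQ tF$ for some $t>2$.

Let $(Z,\Theta)$ be klt with $-(K_Z+\Theta)$ ample, and let $F_1,F_2$ be two general fibers. For small $\delta>0$, put $D'=(1-\delta)D+\delta\Theta+F_1+F_2$. Then $-(K_Z+D')$ is ample. The non-klt locus of $(Z,D')$ contains $F_1$ and $F_2$ and does not dominate $\bP^1$. This contradicts the connectedness theorem \cite[Theorem~17.4]{Kol92}.
\end{proof}

Let $c\leq1$ be the log canonical threshold of $N|_G$ with respect to $(G,B)$, and let $E$ be a component of $N|_G$ computing it. Lemma~\ref{lem surface} applies to $E$ and
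\[
\Gamma=\big(B_W+c(N+H)+(1-c)L\big)|_G.
\]
Let $a$ and $J$ be as in that lemma.

Let $E_W$ be the component of $N$ containing $E$. For $0\leq t<\tau$, let $h(t)$ be the asymptotic order of vanishing of $L-tG$ along $E_W$. The function $h$ is convex and non-negative, with $h(0)=0$ and $h(2)=a/c\geq a$. So its right derivative $\sigma$ at $2$ is at least $a/2$, and
\[
h(t)\geq\max\{0,\sigma(t-t_0)\},\qquad\text{where } t_0=2-\frac a\sigma\in[0,2).
\]
Since $\Vol_{W|G}(L-tG)\leq\Vol(G,M-h(t)E)$, formula \eqref{eq integral} and Lemma~\ref{lem surface} give
\[
\Vol(Z,-K_Z)\leq3\big(t_0M^2+(2-t_0)J\big)\leq6\cdot\frac{147}4=\frac{441}2.
\]

Suppose that equality holds. Then $t_0=0$, $\sigma=a/2$, and $J=\frac{147}4$. By Lemma~\ref{lem surface}(2), $\Vol(G,M-\sigma tE)>0$ for $0\leq t<42$, so equality forces $\tau\geq42$. As $Z$ is a Mori dream space, $L-42G$ is $\bQ$-linearly equivalent to an effective divisor.

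Take the flag on $W$ formed by $G$ and the flag of Lemma~\ref{lem surface}(2) at a general point of $G$. The slice of $\Delta(L)$ with first coordinate $0$ is contained in $\Delta(M)$ and has the same area, so it is $\Sigma(\frac72,\frac32)$. Also $(42,0,0)\in\Delta(L)$. Hence $\Delta(L)\supset\Sigma(42,\frac72,\frac32)$, and the volumes agree.
\end{proof}

\section{Proofs of the main theorems}\label{sec 5}
We first turn the rational fibration into a morphism.

\begin{lem}\label{lem model}
Let $X$ be a canonical weak Fano $n$-fold fibered in conics. Then there is a surjective morphism $Y\to S$ between varieties of Fano type, with general fiber $\bP^1$, such that $Y^{\ac}\simeq X^{\ac}$.
\end{lem}
\begin{proof}
We may replace $X$ by a $\bQ$-factorial terminalization, and assume that the base $T$ of the fibration is projective. Let $p:W\to X$ be a resolution on which $X\dashrightarrow T$ becomes a morphism $g$. Write $K_W=p^*K_X+\sum a_iE_i$ with all $a_i>0$. A general fiber $C$ of $g$ satisfies $(K_W\cdot C)=-2=(p^*K_X\cdot C)$. So $C$ is disjoint from the exceptional locus of $p$.

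Let $H_T$ be very ample on $T$, and put $H=p_*g^*H_T$. Then $H$ is movable and $(H\cdot p(C))=0$, so $H$ has Iitaka dimension $n-1$. Since $X$ is a Mori dream space, $H$ becomes semi-ample on a small $\bQ$-factorial modification $Y$ of $X$. Let $Y\to S$ be the contraction it defines. The map to $T$ factors rationally through $S$, so the general fiber is birational to $C$. Finally, $X$ and $Y$ have the same anti-canonical ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm formula}]
Let $X$ be a canonical weak Fano $n$-fold fibered in conics, and take $Y\to S$ as in Lemma~\ref{lem model}. By Proposition~\ref{prop half}, $S^{\ac}$ is a $\frac12$-lc Fano variety. By Proposition~\ref{prop conic} with $\epsilon=1$,
\begin{equation}\label{eq final}
(-K_X)^n\leq2^n(-K_{S^{\ac}})^{n-1}.
\end{equation}

Conversely, let $S$ be a $\frac12$-lc Fano variety of dimension $n-1$. By \cite{Bir21} we can take one of largest degree. Put
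\[
X=\Proj_S\bigoplus_{m\geq0}\bigoplus_{j=0}^m\OO_S(-jK_S).
\]
Locally over $S$, this is the quotient of $\widetilde S\times\bP^1$ by a cyclic group acting freely in codimension $1$, where $\widetilde S$ is the index one cover. There are disjoint sections $S_0$ and $S_\infty$ such that $S_\infty-S_0$ is linearly equivalent to the pullback of $-K_S$. The pair $(X,S_0+S_\infty)$ is plt, $\Diff_{S_\infty}(0)=0$, and $-K_X\sim2S_\infty$. So $-K_X$ is nef and big, it has degree $2$ on the general fiber, and $(-K_X)^n=2^n(-K_S)^{n-1}$.

It remains to check that $X$ is canonical. Away from $S_\infty$ it is klt and Gorenstein. Let $E$ be an exceptional divisor with center in $S_\infty$, and put $b=A(E,X,S_\infty)$ and $e=\ord_E(S_\infty)>0$. Inversion of adjunction \cite[Corollary~1.4.5]{BCHM} gives $b\geq\frac12$. Since $K_X+2S_\infty\sim0$, we have $b-e\in\bZ$. So either $b\geq1$ or $e\geq b$. In both cases $A(E,X,0)=b+e\geq1$.
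\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By \eqref{eq final} and Proposition~\ref{prop 3fold},
\[
(-K_X)^4\leq16\cdot\frac{441}2=3528.
\]
This proves (1). The space $\bP(1,1,12,28,42)$ is toric and Gorenstein, hence canonical, and its degree is $84^4/(12\cdot28\cdot42)=3528$. This proves one direction of (2).

Now suppose that $(-K_X)^4=3528$, and put $X_0=X^{\ac}$. Equality holds in Propositions~\ref{prop conic} and~\ref{prop 3fold}. So there is a flag on $X_0$, ending at a smooth point $y$, such that
\[
\Delta(-K_{X_0})=\Sigma(84,7,3,2).
\]
Let $H$ be the prime divisor in this flag. The slice with first coordinate $0$ gives $((-K_{X_0})^3\cdot H)=42$. The vertex $(84,0,0,0)$ shows that $-K_{X_0}-84H$ is pseudo-effective on a small $\bQ$-factorialization. So it is $\bQ$-linearly equivalent to an effective divisor. This divisor has anti-canonical degree $3528-84\cdot42=0$, so it is zero. Hence $-K_{X_0}\sim_\bQ84H$, the divisor $H$ is ample, and
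\[
\Delta(H)=\{u\in\bR^4_{\geq0}\mid w(u)\leq1\},\qquad w(u)=u_1+12u_2+28u_3+42u_4 .
\]

We claim that for every integer $j\geq0$, the set of values of the non-zero sections of $jH$ is exactly
\begin{equation}\label{eq values}
\{u\in\bZ^4_{\geq0}\mid w(u)\leq j\}.
\end{equation}
All values lie in $j\Delta(H)$, and hence in this set. Conversely, let $u$ be in the set. Choose a resolution $\pi:W\to X_0$ which is an isomorphism near $y$ and makes all members of the flag smooth. Put $\Lambda=\pi^*(jH-K_{X_0})\sim_\bQ(j+84)\pi^*H$. Since $w(1,1,1,1)=83$, the point $u'=u+(1,1,1,1)$ lies in the interior of $\Delta(\Lambda)$.

Choose $D_1\geq0$ with $\Lambda-D_1$ ample. For a small rational $\delta>0$, there is an effective $D_2\sim_\bQ\Lambda$ with $\delta\nu(D_1)+(1-\delta)\nu(D_2)=u'$, by \S\,\ref{subsec Okounkov}. Apply Lemma~\ref{lem adjoint} to
\[
N=\lceil\Lambda\rceil,\qquad D=\delta D_1+(1-\delta)D_2+(\lceil\Lambda\rceil-\Lambda).
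\]
The last summand is $\pi$-exceptional, so it does not pass through $y$. We obtain a section of $K_W+N$ with value $u$. As $\pi_*(K_W+N)=jH$, the claim follows.

By \eqref{eq values}, the graded value semigroup of $\bigoplus_jH^0(X_0,jH)$ is free on five generators, of degrees $1,1,12,28,42$. Choose five sections with these degrees and values. The monomials of degree $j$ in them take each value in \eqref{eq values} exactly once, so they form a basis of $H^0(X_0,jH)$. Therefore the ring is a polynomial ring with these weights, and $X_0\simeq\bP(1,1,12,28,42)$.
\end{proof}

\end{document}
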